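# Dynamical degrees of birational self-maps of hyperkähler manifolds

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Nef cones and dynamical degrees – Background
3. An inequality for flops
   - 3.1 Two Lagrangian fibrations
   - 3.2 Deformations of a flop
   - 3.3 Proof of Theorem 4
4. Growth along the axis
5. Fourfolds
   - 5.1 A relation on the blow-up of a plane
   - 5.2 Proof of Theorem 3

## 1 Introduction

A birational self-map $f$ of a complex projective manifold has dynamical degrees $\lambda_k$, which measure the growth of cycles of codimension $k$ under iteration. The map is *cohomologically hyperbolic* if one $\lambda_k$ is larger than all the others. This is a standard hypothesis in complex and arithmetic dynamics [Gu, MW, Xi]. It is hard to verify, because pullback of cycles of codimension at least two is not compatible with composition.

Let $X$ be a projective hyperkähler manifold of dimension $2n$. Oguiso [Og] proved that an automorphism of $X$ satisfies
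$$\lambda_k=\lambda_{2n-k}=\lambda_1^k,\qquad 0\le k\le n. \tag{1}$$
It is therefore cohomologically hyperbolic as soon as $\lambda_1>1$.

For a birational self-map, $\lambda_1$ is still an eigenvalue on $H^2(X)$, and it is well understood; see [DOORV] for recent work. The proof of (1) breaks down once the map involves flops. Lo Bianco [LB] showed that a birational self-map with $\lambda_1>1$ preserves no fibration. Guedj had suggested that maps with no invariant fibration are cohomologically hyperbolic, but this fails on rational threefolds [BCK]. The following problem remains.

**Question:** *Is a birational self-map of a hyperkähler manifold with $\lambda_1>1$ cohomologically hyperbolic? How far are its dynamical degrees from (1)?*

We answer this in Picard number two, in every dimension, apart from finitely many Néron–Severi lattices in each known deformation class. Two is the smallest Picard number which allows a birational self-map of infinite order. Throughout, $q$ denotes the Beauville–Bogomolov–Fujiki form, and we fix a deformation class satisfying the following condition.

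**Condition 1.** *We have $b_2\ge6$. On each projective member, every non-zero nef integral class $V$ with $q(V)=0$ has a multiple which is the pullback of an ample class by a Lagrangian fibration.*

The condition holds for the types $K3^{[n]}$, generalized Kummer, OG6 and OG10 [BM, Ma2, Mat, Yo, MR, MO].

Suppose that $X$ has Picard number two and $f$ has infinite order. The nef cones of the hyperkähler birational models of $X$ form a chain which covers the positive cone. The isometry $f^*$ shifts this chain by some number $N$ of steps, the *number of flops* of $f$. If $N=0$, then $f$ is an automorphism.

**Theorem 1.** *There are constants $c>0$ and $d_0$, depending only on the deformation class, with the following property. Let $X$ be projective of Picard number two, with $d=|\operatorname{disc}\mathrm{NS}(X)|>d_0$. Then every birational self-map $f$ of infinite order is cohomologically hyperbolic, and its largest dynamical degree is $\lambda_n$. Moreover,*
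$$(c^N\lambda_1)^k\ \le\ \lambda_k,\ \lambda_{2n-k}\ \le\ \lambda_1^k,\qquad 0\le k\le n. \tag{2}$$
*Consequently, $\log\lambda_k/\log\lambda_1=k+O(1/\log d)$ for $k\le n$, uniformly in $(X,f)$.*

Xie [Xi] proved that the periodic points of a cohomologically hyperbolic rational self-map of a projective variety are Zariski dense. We obtain:

**Corollary 2.** *In the situation of Theorem 1, the periodic points of $f$ are Zariski dense in $X$.*

Theorem 10 extends Theorem 1 to arbitrary Picard number, provided the flops of $f$ are far enough apart. We do not settle the Question for the finitely many rank two lattices with $d\le d_0$, nor for maps in higher Picard number which fail that hypothesis.

**The cost of a flop:** For fourfolds of $K3^{[2]}$-type we can make the constants explicit. Each flop multiplies $\lambda_2/\lambda_1^2$ by approximately $7/32$.

**Theorem 3.** *Let $X$ be a projective fourfold of $K3^{[2]}$-type with Picard number two and $d\ge25000$. Let $f$ be a birational self-map of infinite order with $N\ge1$ flops. Then $\lambda_2>\lambda_1=\lambda_3$ and*
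$$\left|\left(\frac{\lambda_2}{\lambda_1^2}\right)^{1/N}-\frac7{32}\right|\ \le\ \frac{825}{d}.$$

**An inequality for a single flop:** The geometric input for Theorem 1 does not involve dynamics. Let $X$ and $X'$ be birational projective hyperkähler manifolds, and identify their second cohomology groups. Assume that their nef cones meet in a cone $W$ of codimension one, which intersects the positive cone. Let $\nu\in\mathrm{NS}(X)_{\mathbb R}$ be the normal to $W$ pointing towards the nef cone of $X'$, scaled so that $q(\nu)=-1$. Choose a common resolution $p:\Gamma\to X$, $p':\Gamma\to X'$, and set
$$E:=p^*\nu-p'^*\nu .$$

**Theorem 4.** *There is a constant $\kappa\in(0,1)$, depending only on the deformation class, such that*
$$2\kappa\,p^*D-E$$
*is pseudoeffective for every such pair $X,X'$ and every $D$ in the relative interior of $W$ with $q(D)=1$.*

The strict inequality $\kappa<1$ is what produces exponential growth. To prove it, we deform the flop until both sides carry Lagrangian fibrations, and show that the two fibrations are generically transverse. The use of Siu's inequality and of linear inequalities among pullbacks of a polarization to control degree growth follows Matsuzawa–Wang [MW] and Xie [Xi].

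Section 2 collects the results we quote. Theorem 4 is proven in section 3, Theorem 1 in section 4, and Theorem 3 in section 5.

## 2 Nef cones and dynamical degrees – Background

A *model* of $X$ is a projective hyperkähler manifold with a birational map from $X$. Such a map is an isomorphism in codimension one and induces a Hodge isometry on $H^2$. The Fujiki relation reads $\int_X\alpha^{2n}=\gamma\,q(\alpha)^n$, where $\gamma>0$ is a deformation invariant. A hyperkähler manifold is projective if it has an integral $(1,1)$-class of positive square. See [Hu1] for these facts. We need two more.

**(A)** [AV1, AV2] There is an integer $M$, depending only on the deformation class, with the following property. On every projective member, the boundary of the nef cone inside the positive cone is contained in the union of the hyperplanes $\delta^\perp$, where $\delta\in\mathrm{NS}$ is primitive and $-M\le q(\delta)<0$. These hyperplanes are locally finite in the positive cone.

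**(B)** [Hu2, HT] Every class in the interior of the movable cone of $X$ is nef on some model.

We identify a divisor class with its pullback by any birational morphism, and compute intersection numbers on a common resolution. If a class is nef on two models, its two pullbacks agree, by the negativity lemma.

Let $H$ be nef and big on a model, and let $H_m$ be its pullback by $f^m$, taken on a resolution of $f^m$. Then [DS, Da]
$$\lambda_k=\lim_{m\to\infty}\left(H_m^k\cdot H_0^{2n-k}\right)^{1/m}.$$
The sequence $\lambda_k$ is log-concave, and $\lambda_0=\lambda_{2n}=1$. Both $\lambda_1$ and $\lambda_{2n-1}$ equal the spectral radius of the isometry $f^*$ of $\mathrm{NS}(X)$. Hence
$$\lambda_k\le\lambda_1^{\min(k,\,2n-k)}. \tag{3}$$

We also use Siu's inequality [La, Theorem 2.2.15]. If $A$ and $B$ are nef real classes on a projective variety of dimension $2n$, and $A^{2n}>2n\,A^{2n-1}\cdot B$, then $A-B$ is big.

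## 3 An inequality for flops

### 3.1 Two Lagrangian fibrations

**Proposition 5.** *Let $\varphi:X\dashrightarrow X'$ be a birational map of projective hyperkähler manifolds. Let $g:X\to B$ and $g':X'\to B'$ be Lagrangian fibrations, and let $V$ and $U$ be the pullbacks of ample classes on $B$ and $B'$. If $q(U,V)>0$, then $(g,g'\varphi):X\dashrightarrow B\times B'$ is generically finite.*

**Proof:** Let $Z$ be the closure of the image. Choose a dense open subset $X^\circ$ on which $\varphi$ is an open immersion, $g$ and $g'\varphi$ are submersions, and $(g,g'\varphi)$ is a submersion to the smooth locus of $Z$. Suppose that the fibers of $X^\circ\to Z$ have dimension $i>0$.

Fix a general point $b\in B$. The fiber $A=g^{-1}(b)$ is an abelian variety. The symplectic form $\sigma$ identifies $T_b^*B$ with the space of translation invariant vector fields on $A$.

Let $F\subset A$ be a component of the fiber of $X^\circ\to Z$ over a point $z=(b,b')$. Both fibrations are Lagrangian. So at $x\in F$ the form $\sigma$ identifies
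$$T_xF\quad\text{with}\quad g^*T_b^*B\ \cap\ (g'\varphi)^*T^*_{b'}B'.$$
The equality $g^*\xi=(g'\varphi)^*\xi'$ holds at $x$ exactly when $(\xi,-\xi')$ is conormal to $Z$ at $z$. This condition does not depend on $x\in F$. Thus $TF$ is spanned by $i$ invariant vector fields, and the closure of $F$ is a translate of an $i$-dimensional abelian subvariety of $A$.

There are only countably many abelian subvarieties. One of them, $A_0$, therefore occurs at a Zariski dense set of points of $A$. The derivative of $g'\varphi|_A$ along $A_0$ vanishes on this set, and hence vanishes identically.

Pull back a general divisor in a multiple of the ample class of $B'$, and let $G$ be its strict transform in $X$. Since $b$ is general, $\varphi$ is a local isomorphism along $A$ outside a subset of codimension at least two in $A$. It follows that the divisor $G|_A$ is $A_0$-invariant, so $(G|_A)^n=0$.

On the other hand, $(G|_A)^n$ is a positive multiple of $\int_XU^nV^n$. By the Fujiki relation, this is a positive multiple of $q(U,V)^n$, a contradiction. $\Box$

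### 3.2 Deformations of a flop

We use the notation of Theorem 4. Let $\delta$ be the primitive integral class which is a positive multiple of $\nu$. By (A), $|q(\delta)|\le M$. In this section, $\delta^\perp$ is the orthogonal complement in all of $H^2$.

The map $\alpha\mapsto p^*\alpha-p'^*\alpha$ is a morphism of Hodge structures with values in the span of the exceptional divisors. It therefore vanishes on the transcendental lattice. It also vanishes on $W$. Hence
$$p^*\alpha=p'^*\alpha\qquad\text{for }\alpha\in\delta^\perp. \tag{4}$$
The class $D+t\nu$ is ample on $X'$ for small $t>0$, so $E$ is effective by the negativity lemma.

A rational class in the relative interior of $W$, close to $D$, is nef and big, hence semiample, on both manifolds. It defines contractions
$$X\xrightarrow{\ \pi\ }Y\xleftarrow{\ \pi'\ }X'.$$
The contracted curves are dual to multiples of $\delta$. The class $\nu$ is negative on those of $X$ and positive on those of $X'$. Both contractions are small, because $D\pm t\nu$ is movable for small $t$.

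The assertion of Theorem 4 does not depend on the choice of $\Gamma$. We take a resolution of the graph which is functorial for local analytic isomorphisms.

**Lemma 6.** *The diagram $X\leftarrow\Gamma\to X'$ extends to a family $X_b\leftarrow\Gamma_b\to X'_b$ of bimeromorphic morphisms of compact Kähler manifolds, parametrized by a polydisc. The periods of the $X_b$ fill an open subset of the quadric $q=0$ in $\mathbb P(\delta^\perp_{\mathbb C})$. The classes of the curves contracted by $\pi$ and $\pi'$ remain effective.*

**Proof:** Bakker and Lehn [BL, §4] proved that the space of locally trivial deformations of $Y$ is smooth, of dimension $h^{1,1}(X)-\dim N_1(X/Y)=b_2-3$. Its tangent space is $H^1(Y,T_Y)$.

The universal family is glued from products by families of local automorphisms of $Y$, which are the identity at $b=0$. Such automorphisms are flows of time dependent holomorphic vector fields. As $\pi$ and $\pi'$ are small, Hartogs' theorem gives $\pi_*T_X=T_Y=\pi'_*T_{X'}$. The gluing maps thus lift uniquely to $X$ and $X'$, and then to the graph and to $\Gamma$. This constructs the family. Its fibers are Kähler after shrinking the base. A contracted curve lies over a single chart, so it deforms.

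The Kodaira–Spencer map of the family $X_b$ is the Leray map $H^1(Y,\pi_*T_X)\to H^1(X,T_X)$, which is injective. The periods are orthogonal to $\delta$, since the contracted curves persist. The quadric has dimension $b_2-3$, so local Torelli completes the proof. $\Box$

We identify the cohomology groups of all fibers of this family. Equation (4) is topological, so it holds on each of them.

**Lemma 7.** *The number*
$$v:=\int_\Gamma\left(p^*\alpha-\tfrac12E\right)^{2n}$$
*is the same for all real $\alpha\in\delta^\perp$ with $q(\alpha)=1$. It is rational, and its denominator is bounded in terms of the deformation class.*

**Proof:** We adapt the usual proof of the Fujiki relation. Set $E_\delta=p^*\delta-p'^*\delta$. This is an integral class, of type $(1,1)$ on every $\Gamma_b$. Consider the polynomial
$$P_k(\alpha)=\int_\Gamma (p^*\alpha)^kE_\delta^{2n-k},\qquad\alpha\in\delta^\perp_{\mathbb C}.$$
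Let $\sigma_b$ be the symplectic form of $X_b$. For reasons of type, $\int p^*(\sigma_b^j\alpha^{k-j})E_\delta^{2n-k}=0$ whenever $j>k/2$. Hence $P_k$ vanishes to order at least $\lceil k/2\rceil$ along an open subset of the irreducible quadric $q=0$. We get $P_k=0$ for odd $k$, and $P_{2i}=e_iq^i$ for constants $e_i$. Therefore
$$v=\sum_{i=0}^n\binom{2n}{2i}\frac{e_i}{(4|q(\delta)|)^{n-i}}.$$

The lattice $\delta^\perp$ has fixed rank and bounded discriminant, so it belongs to a finite list of isometry classes. It thus contains a vector $\beta$ with $0<|q(\beta)|\le M'$, where $M'$ depends only on the deformation class. Each $e_iq(\beta)^i=P_{2i}(\beta)$ is an integer. This bounds the denominator of $v$. $\Box$

**Lemma 8.** *There are sequences $b_i\to0$ and $D_i\to D$, with $D_i\in\delta^\perp_{\mathbb R}$ and $q(D_i)=1$, such that:*

1. *$X_{b_i}$ and $X'_{b_i}$ are projective of Picard number two.*
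2. *The nef cone of $X_{b_i}$ is spanned by $D_i$ and $D_i-\nu$. That of $X'_{b_i}$ is spanned by $D_i$ and $D_i+\nu$.*
3. *The isotropic rays spanned by $D_i\pm\nu$ are rational.*

**Proof:** By Meyer's theorem, $H^2(X,\mathbb Q)$ contains a non-zero isotropic vector. Rational points are therefore dense in the real isotropic cone. Choose rational isotropic classes $V_i\to D-\nu$ such that the planes $\Pi_i=\langle\delta,V_i\rangle$ are pairwise distinct. For large $i$ we may write $V_i=a_i(D_i-\nu)$, with $a_i>0$, $D_i\perp\delta$ and $q(D_i)=1$. Then $D_i\to D$. The reflection of $V_i$ in $\delta^\perp$ is $a_i(D_i+\nu)$, which proves part 3.

The period of $X$ is orthogonal to $D$. By Lemma 6, we can choose $b_i\to0$ very general among the points whose period is orthogonal to $D_i$. Then $\mathrm{NS}(X_{b_i})=\Pi_i\cap H^2(X,\mathbb Z)$. This lattice contains a class of positive square, and part 1 follows.

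The primitive Plücker vectors of the $\Pi_i$ are distinct lattice points. Their directions converge to that of the non-degenerate plane $\langle\delta,D\rangle$. Hence $|\operatorname{disc}\mathrm{NS}(X_{b_i})|\to\infty$.

The binary form $q|_{\mathrm{NS}(X_{b_i})}$ is isotropic, so it factors as $a\,x\,y$, where $a\in\mathbb Z$ and $x,y$ are integral linear forms. If $0<|q(\beta)|\le M$, then $|a|$, $|x(\beta)|$ and $|y(\beta)|$ are at most $M$. Two independent classes of this kind would span a sublattice of bounded discriminant. So, for large $i$, every such class is proportional to $\delta$.

By (A), the only possible boundary of either nef cone inside the positive cone is the ray of $D_i$. The effective curves of Lemma 6 show that this ray is a boundary, and they determine on which side each nef cone lies. This proves part 2. $\Box$

### 3.3 Proof of Theorem 4

The manifold $\Gamma_{b_i}$ is Kähler and Moishezon, hence projective. On it, consider the class
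$$A_i:=\tfrac12\,p^*(D_i-\nu)+\tfrac12\,p'^*(D_i+\nu)=p^*D_i-\tfrac12E .$$
By Lemma 8 and Condition 1, the two summands are pullbacks of ample real classes by two Lagrangian fibrations. We have $q(D_i-\nu,D_i+\nu)=2$. Proposition 5 shows that $A_i$ is nef and big. Thus $v=A_i^{2n}$ is positive. By Lemma 7, $v\ge v_0$ for a constant $v_0>0$ depending only on the deformation class.

The class $p^*D_i$ is nef. The difference $p^*D_i-A_i=\frac12E$ is effective, by the negativity lemma applied to the nef class $D_i+\nu$ on $X'_{b_i}$. Replacing one factor at a time gives
$$v=A_i^{2n}\ \le\ A_i^{2n-1}\cdot p^*D_i\ \le\ (p^*D_i)^{2n}=\gamma .$$
Set $\kappa:=1-v_0/(4n\gamma)$, which lies in $(0,1)$. By Siu's inequality, the class
$$A_i-(1-\kappa)p^*D_i=\kappa\,p^*D_i-\tfrac12E$$
is big.

Represent these classes by closed positive currents on $\Gamma_{b_i}$. The classes converge, so the masses are bounded with respect to a continuous family of Kähler forms. A weak limit is a closed positive current on $\Gamma$ in the class $\kappa\,p^*D-\frac12E$. This class is therefore pseudoeffective. $\Box$

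## 4 Growth along the axis

Let $X$ have any Picard number, and let $f$ be a birational self-map with $\lambda_1>1$. Choose eigenvectors $U,V$ of $f^*$ in the closure of the positive cone, with eigenvalues $\lambda_1,\lambda_1^{-1}$ and with $q(U,V)=\frac12$. The *axis* of $f$ is the curve
$$D_t=e^tU+e^{-t}V,\qquad t\in\mathbb R.$$
It satisfies $q(D_t)=1$, $q(\dot D_t)=-1$ and $f^*D_t=D_{t+L}$, where $L=\log\lambda_1$.

**Definition 9.** A time $t$ is a *crossing* if $D_t$ lies in the relative interior of a codimension one intersection of the nef cones of two models, and the axis is transverse to it. The map $f$ is *$T$-sparse* if distinct crossings are at least $T$ apart, and $D_t$ is ample on some model at all other times. The number of crossings in $[0,L)$ is denoted by $N$.

**Theorem 10.** *Set $c=(1-\kappa)/2$. If $f$ is $T$-sparse for some $T>n\log(1/c)$, then $\lambda_n>\lambda_k$ for all $k\ne n$, and the inequalities (2) hold.*

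**Proof:** If $N=0$, then $f^*$ preserves the ample cone of a model. So $f$ is an automorphism of that model, and (1) applies.

Assume $N\ge1$. Order the crossings as $t_j$, $j\in\mathbb Z$, and put $\theta_j=t_{j+1}-t_j$. Any $N$ consecutive gaps add up to $L$. Let $\overline D_t$ be the pullback of $D_t$ from a model on which it is nef.

**Step I** (a differential inequality). Let $\Omega$ be a product of $2n-1$ nef classes on a smooth projective variety birational to $X$. Set $F(t)=\overline D_t\cdot\Omega$. This function is continuous and non-negative. Between two crossings the model does not change, so $F''=F$ there.

At the crossing $t_j$, write $\dot D_{t_j}=s\nu+\alpha$ with $\alpha\perp\nu$. The form $q$ is negative definite on the orthogonal complement of $D_{t_j}$ in $\mathrm{NS}(X)_{\mathbb R}$, so $0<s\le1$. Equation (4) and Theorem 4 give
$$F'(t_j^-)-F'(t_j^+)=s\,E\cdot\Omega\ \le\ 2\kappa F(t_j). \tag{5}$$

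**Step II** (growth in one direction). Suppose that
$$F'(t_j^+)\ge-\kappa F(t_j). \tag{6}$$
Solving $F''=F$ on $[t_j,t_{j+1}]$, we obtain
$$F(t_{j+1})\ \ge\ (\cosh\theta_j-\kappa\sinh\theta_j)F(t_j)\ \ge\ c\,e^{\theta_j}F(t_j)$$
and
$$F'(t_{j+1}^-)-\kappa F(t_{j+1})\ \ge\ \left((1+\kappa^2)\sinh\theta_j-2\kappa\cosh\theta_j\right)F(t_j).$$
Since $e^{\theta_j}>1/c>(1+\kappa)/(1-\kappa)$, we have $\tanh(\theta_j/2)>\kappa$. The last right hand side is therefore non-negative. By (5), inequality (6) holds again at $t_{j+1}$.

Inequality (5) also shows that either $F'(t_0^+)\ge-\kappa F(t_0)$ or $F'(t_0^-)\le\kappa F(t_0)$. In the first case the argument above propagates to the right. In the second it propagates to the left, after reversing time. With $\rho=c^N\lambda_1$, both cases give
$$F(t_0+mL)+F(t_0-mL)\ \ge\ \rho^mF(t_0),\qquad m\ge1. \tag{7}$$

**Step III** (degrees). Put $H_m=\overline D_{t_0+mL}$. This is the pullback by $f^m$ of the nef and big class $H_0$. Put $A=H_m+H_{-m}$, and apply (7) to $\Omega=A^{2n-1-i}H_0^i$ for $i=0,\dots,2n-1$. The result is
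$$\rho^{2nm}H_0^{2n}\ \le\ A^{2n}=\sum_k\binom{2n}{k}H_{2m}^k\cdot H_0^{2n-k}.$$
Taking $2m$-th roots and letting $m\to\infty$, we find $\max_k\lambda_k\ge\rho^n$.

Now $\lambda_1\ge e^{NT}>c^{-nN}$, which means that $\rho^n>\lambda_1^{n-1}$. By (3), the maximum is attained only at $k=n$. The lower bounds in (2) follow from $\lambda_n\ge\rho^n$ by log-concavity, and the upper bounds are (3). $\Box$

**Proof** (of Theorem 1): A birational map acting trivially on $\mathrm{NS}(X)$ is an automorphism preserving a polarization, so it has finite order. Hence $f^*$ is an isometry of infinite order of a lattice of signature $(1,1)$, and $\lambda_1>1$.

The movable cone is $f^*$-invariant, so its interior is the whole positive cone. By (A) and (B), each point of the axis is either ample on a model or a crossing.

Let $\delta,\delta'$ be the primitive classes orthogonal to the axis at two crossings which are $\theta$ apart. They span a sublattice of finite index in $\mathrm{NS}(X)$. Comparing discriminants, we get
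$$d\ \le\ q(\delta,\delta')^2-q(\delta)q(\delta')=q(\delta)q(\delta')\sinh^2\theta. \tag{8}$$
Thus $e^\theta\ge2\sqrt d/M$, and Theorem 10 applies when $d>d_0:=M^2c^{-2n}/4$. Finally, $N\log(2\sqrt d/M)\le\log\lambda_1$. Together with (2), this gives the last assertion. $\Box$

## 5 Fourfolds

In this section $X$ is of $K3^{[2]}$-type and has Picard number two. The Fujiki relation is $\int\alpha^4=3q(\alpha)^2$.

### 5.1 A relation on the blow-up of a plane

By Wierzba and Wiśniewski [WW], the exceptional locus of a small contraction of $X$ is a disjoint union of Lagrangian planes, and its flop is the Mukai flop. Let $P$ be such a plane, and let $\ell\in H^2(X,\mathbb Q)$ be dual to a line in $P$. Hassett and Tschinkel [HT] proved that
$$q(\ell)=-\tfrac52,\qquad [P]=\tfrac12\ell^2+\tfrac1{24}c_2(X). \tag{9}$$
The class $2\ell$ is integral. Also, $c_2(X)=\frac65q^\vee$, where $q^\vee\in\mathrm{Sym}^2H^2$ is the dual form. Planes in the same contraction have the same class, and $[P]^2=3$. So each flop involves exactly one plane.

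Consider a crossing. Let $D$ be the point of the axis, and write $\nu_-=p^*\nu$ and $\nu_+=p'^*\nu$. These are the left and right derivatives of $\overline D_t$. Decompose $q^\vee=D^2-\nu^2+\tau$, where $\tau$ is the dual form of the transcendental lattice. By (4), the pullback of $\tau$ is the same from all models.

**Lemma 11.** *On the blow-up $\Gamma$ of $P$ we have*
$$D\nu_-=D\nu_+,\qquad \nu_-^2+\nu_-\nu_++\nu_+^2=-\tfrac18(D^2+\tau).$$

**Proof:** The exceptional divisor $\iota:G\hookrightarrow\Gamma$ is the incidence variety in $P\times P^*$. Let $x,x'$ be the two hyperplane classes, and put $a=\sqrt{5/2}$. Then
$$G|_G=-x-x',\qquad \nu_-|_G=-ax,\qquad\nu_+|_G=ax',\qquad D|_G=0.$$
Hence $\nu_--\nu_+=aG$, and the first equation follows.

The normal bundle of $P$ is $\Omega_P$. The excess intersection formula gives $p^*[P]=\iota_*(x'-2x)$. Using (9), we get
$$(\nu_--\nu_+)(2\nu_-+\nu_+)=a^2\,\iota_*(x'-2x)=\tfrac52\,p^*[P]=3\nu_-^2+\tfrac18(D^2+\tau).$$
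This is the second equation. $\Box$

### 5.2 Proof of Theorem 3

Set $\epsilon=25/d\le10^{-3}$. Inequality (8), applied to the classes $2\ell$ of square $-10$, gives $e^{-2\theta_j}\le\epsilon$ for all $j$.

Define $\langle\alpha,\beta\rangle=\alpha\cdot\beta\cdot\overline D_{t_0}^{\,2}$. By the Hodge index theorem, this form has at most one positive eigenvalue. At the crossing $t_j$, $j\ge1$, put
$$h_j=\langle D,D\rangle,\qquad y_j=\frac{\langle D,\nu_\pm\rangle}{h_j},\qquad w_j^\pm=y_j^2-\frac{\langle\nu_\pm,\nu_\pm\rangle}{h_j}.$$
Then $\lambda_2=\lim_m h_{mN}^{1/m}$.

**Step I** (across a flop). The classes $\nu_\pm-y_jD$ are orthogonal to $D$, so the form is negative semidefinite on their span. Thus $w_j^\pm\ge0$ and
$$\left|y_j^2-\langle\nu_-,\nu_+\rangle/h_j\right|\le\sqrt{w_j^-w_j^+}.$$
The transcendental lattice has rank $21$, so the Fujiki relation gives $\tau\cdot\overline D_{t_0}^{\,2}=21$. Lemma 11 now yields
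$$\left|w_j^-+w_j^+-3y_j^2-\frac18-\frac{21}{8h_j}\right|\ \le\ \sqrt{w_j^-w_j^+}. \tag{10}$$

**Step II** (between two flops). Write $\theta=\theta_j$ and $u_j=h_{j+1}/h_j$. The pair $(D,\nu_-)$ at $t_{j+1}$ equals
$$(\cosh\theta\,D+\sinh\theta\,\nu_+,\ \ \sinh\theta\,D+\cosh\theta\,\nu_+),$$
in terms of the classes at $t_j$. Consequently,
$$u_j=(\cosh\theta+y_j\sinh\theta)^2-w_j^+\sinh^2\theta, \tag{11}$$
$$w_{j+1}^-=\frac{w_j^+}{u_j^2},\qquad 1-y_{j+1}=\frac{e^{-\theta}}{u_j}\Big((1-y_j)\cosh\theta+(y_j-y_j^2+w_j^+)\sinh\theta\Big). \tag{12}$$
The first formula in (12) expresses the invariance of the Gram determinant.

**Step III** (induction). We claim that, for all $j\ge1$,
$$|1-y_j|\le10\epsilon,\qquad\sqrt{w_j^-}\le10\epsilon,\qquad h_j\ge\frac1{2\epsilon}. \tag{13}$$
For $j=1$, everything is computed on one model by the Fujiki relation:
$$h_1=\cosh2\theta_0+2,\qquad y_1=\frac{\sinh2\theta_0}{h_1},\qquad w_1^-=\frac3{h_1^2}.$$
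These values satisfy (13).

Assume (13) for $j$. Then $3y_j^2+\frac18+\frac{21}{8h_j}$ is within $66\epsilon$ of $\frac{25}8$. Inequality (10) first gives $\sqrt{w_j^+}\le1.8$, and then $|w_j^+-\frac{25}8|\le85\epsilon$.

Multiply (11) by $e^{-2\theta}$. The first term on the right is then within $10.1\epsilon$ of $1$, and the subtracted term is within $22.9\epsilon$ of $\frac{25}{32}$. Therefore
$$\left|u_je^{-2\theta_j}-\tfrac7{32}\right|\le33\epsilon. \tag{14}$$
In particular, $u_j\ge0.185/\epsilon$. By (12), both $\sqrt{w^-_{j+1}}$ and $|1-y_{j+1}|$ are at most $1.8/u_j<10\epsilon$. This proves (13) for $j+1$.

So (14) holds for all $j\ge1$. The product of $N$ consecutive factors $e^{2\theta_j}$ is $\lambda_1^2$. We conclude that
$$\left(\tfrac7{32}-33\epsilon\right)^N\lambda_1^2\ \le\ \lambda_2\ \le\ \left(\tfrac7{32}+33\epsilon\right)^N\lambda_1^2,$$
and $33\epsilon=825/d$. Finally, $\lambda_1\ge\epsilon^{-N/2}>31^N$, so $\lambda_2/\lambda_1>(0.185\cdot31)^N>1$. $\Box$

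**Example 12.** In the $K3^{[2]}$ lattice, choose a class $\delta$ of square $-10$ and divisibility $2$. Choose a primitive class $h$ of square $10m$ in a hyperbolic plane orthogonal to $\delta$, where $m>0$ is not a square. The fourfolds with $\mathrm{NS}(X)=\mathbb Z\delta\oplus\mathbb Zh$ are the very general members of a $19$-dimensional family.

This lattice represents neither $0$ nor $-2$. Hence the interior of the movable cone is the positive cone, and $X$ has birational self-maps of infinite order [Ma1]. The hyperplane $\delta^\perp$ separates two nef cones [BHT], so each of these maps has $N\ge1$. Here $d=100m$, and Theorem 3 applies for $m\ge250$.
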